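\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\renewcommand{\thequestion}{\Alph{question}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Jst}{\overline{\mathcal{J}}}
\newcommand{\Jsp}{\overline{J}}
\newcommand{\Pst}{\overline{\mathcal{P}}}
\newcommand{\Psp}{\overline{P}}
\newcommand{\Pcal}{\mathcal{P}}
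\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Sss}{\Sigma^{\mathrm{ss}}}
\newcommand{\Sps}{\Sigma^{\mathrm{ps}}}
\newcommand{\Sst}{\Sigma^{\mathrm{st}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ac}{Ac}

\title{Caporaso's compactified Jacobians:\\ dependence on the degree and degenerate stability conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caporaso's compactified universal Jacobian $\Psp_{d,g}$ is a fine compactification only when $\gcd(d-g+1,2g-2)=1$, and in that case its rational cohomology is known to be independent of $d$. We treat all degrees. The varieties $\Psp_{d,g}$ and $\Psp_{d',g}$ have the same class in the Grothendieck group of mixed Hodge structures if and only if the two greatest common divisors agree. The same condition is necessary and sufficient for the corresponding stacks of semistable sheaves to have isomorphic cohomology.

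More generally, for arbitrary Kass--Pagani stability conditions over $\Mbar_{g,n}$, both invariants depend only on the set of vine curves on which the stability condition is degenerate.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Caporaso's Jacobians}
We work over $\C$, and cohomology has rational coefficients. For $g\geq 2$ and $d\in\Z$, consider the smooth Artin stack
\[
\Pst_{d,g}=\left\{(C,F)\ \Bigg|\
\begin{array}{c}
C \text{ is a stable curve of genus } g,\\
F \text{ is a rank $1$ torsion-free sheaf on $C$ of degree } d,\\
F \text{ is slope semistable with respect to } \omega_C
\end{array}\right\}.
\]
Its good moduli space is the projective variety $\Psp_{d,g}$ of dimension $4g-3$ constructed by Caporaso \cite{Cap94}; the description by sheaves is due to Pandharipande \cite{Pan96}. Put
\[
\gamma(d)=\gcd(d-g+1,\,2g-2).
\]

If $\gamma(d)=1$, every semistable sheaf is stable. The support theorem of Migliorini--Shende--Viviani \cite{MSV21} then shows that the Hodge structure $H^*(\Psp_{d,g})$ does not depend on $d$. A second proof, stratum by stratum, was given by Pandharipande--Petersen--Schmitt--Wood \cite{PPSW}.

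The remaining degrees include the most classical one, $d=g-1$, as well as $d=0$ for $g\geq3$. In these degrees $\Psp_{d,g}$ has worse than finite quotient singularities. Support theorems in the presence of strictly semistable sheaves are the subject of work of Maulik--Shen \cite{MS23} and, for universal Jacobians, of Wu \cite{Wu}. Such theorems govern intersection cohomology. Our subject is the ordinary cohomology of $\Psp_{d,g}$ and $\Pst_{d,g}$, which does change with $d$. We write $\chi_c(X)$ for the class of $H^*_c(X)$ in the Grothendieck group $K_0(\mathsf{MHS})$ of mixed Hodge structures.

\begin{theorem}\label{thm:caporaso}
For $g\geq2$ and $d,d'\in\Z$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $\gamma(d)=\gamma(d')$.
\item $\chi_c(\Psp_{d,g})=\chi_c(\Psp_{d',g})$ in $K_0(\mathsf{MHS})$.
\item $\Psp_{d,g}$ and $\Psp_{d',g}$ have the same weight polynomial.
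\item $H^i(\Pst_{d,g})\cong H^i(\Pst_{d',g})$ as $\Q$-Hodge structures for every $i$.
\item $\Pst_{d,g}$ and $\Pst_{d',g}$ have the same Betti numbers.
\end{enumerate}
\end{theorem}

The coincidences in Theorem~\ref{thm:caporaso} are not explained by birational maps. For $g\geq22$, the varieties $\Psp_{d,g}$ and $\Psp_{d',g}$ are birational only if $d'\equiv\pm d \pmod{2g-2}$, by Bini--Fontanari--Viviani \cite[Theorem 1.7]{BFV12}.

\subsection{Degenerate stability conditions}
With marked points there are many more compactifications. Let $2g-2+n>0$. A polarization $\phi$ in the sense of Kass--Pagani \cite{KP19} defines a stack $\Jst_{g,n}(\phi)$ of semistable sheaves over $\Mbar_{g,n}$, with a proper good moduli space $\Jsp_{g,n}(\phi)$. The \emph{degeneracy set} $\Dcal(\phi)$ records the curves with two smooth components which carry a strictly semistable sheaf; compare Fava--Pagani--Viviani \cite{FPV}. It is empty exactly when the compactification is fine. The definitions are recalled in Section~\ref{sec:polarizations}.

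\begin{theorem}\label{thm:main}
Let $\phi$ and $\phi'$ be polarizations of type $(g,n)$, possibly of different degrees, with $\Dcal(\phi)=\Dcal(\phi')$. Then
\[
\chi_c(\Jsp_{g,n}(\phi))=\chi_c(\Jsp_{g,n}(\phi'))\quad\text{in } K_0(\mathsf{MHS}),
\]
and for every $i$ there is an isomorphism of $\Q$-Hodge structures
\[
H^i(\Jst_{g,n}(\phi))\cong H^i(\Jst_{g,n}(\phi')).
\]
\end{theorem}

The case $\Dcal(\phi)=\emptyset$ is contained in \cite{MSV21,PPSW}. We take two techniques from \cite{PPSW}: the reduction to a comparison of sets of multidegrees, equivariantly for graph automorphisms, and the comparison of Picard torsors of a graph by multiplication by a suitable integer.

For a fine compactification, the stable multidegrees on a graph form a Picard torsor. For a degenerate one they do not, and even their number depends on the polarization. We show that the Picard torsor is the disjoint union of the stable multidegrees and of pieces assembled from stable multidegrees on smaller graphs. These pieces are matched by induction, and can then be removed from both sides, because finite sets with a group action satisfy cancellation.

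The converse implications in Theorem~\ref{thm:caporaso} are proved in Section~\ref{sec:converse}. For the stack, $\gamma(d)$ is the order of growth of the cohomology. For the variety, it is recovered from two coefficients of the weight polynomial.

\subsection{Further invariance properties}
The cohomology of a singular projective variety need not be pure, so its class in $K_0(\mathsf{MHS})$ need not determine its Betti numbers. Our argument does not control the maps connecting different strata, and we do not answer the following question.

\begin{question}
If $\gamma(d)=\gamma(d')$, do the varieties $\Psp_{d,g}$ and $\Psp_{d',g}$ have the same Betti numbers?
\end{question}

For $n>0$, the classification in \cite{FPV} also contains compactifications which do not come from polarizations.

\begin{question}
Does Theorem~\ref{thm:main} hold for these compactifications as well?
\end{question}

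\section{Cohomology of relative Picard stacks}

\subsection{Euler characteristics}
Mixed Hodge structures are assumed graded-polarizable. For a separated Deligne--Mumford stack $X$ of finite type, set
\[
\chi_c(X)=\sum_i(-1)^i[H^i_c(X)]\in K_0(\mathsf{MHS}),\qquad \LL=[\Q(-1)].
\]
More generally, square brackets around a graded object denote its alternating class. The \emph{weight polynomial} of $X$ lists the virtual dimensions of the parts of $\chi_c(X)$ of each weight. The class $\chi_c$ is additive over stratifications. It is unchanged by passing to the coarse space and by bijective morphisms.

If $\mathcal X$ is the quotient of a smooth algebraic space of finite type by a linear algebraic group, then $H^i(\mathcal X)$ is a mixed Hodge structure with weights at least $i$. The sum
\[
\widehat\chi(\mathcal X)=\sum_i(-1)^i[H^i(\mathcal X)]
\]
is therefore finite in each weight, and we view it in the corresponding completion of $K_0(\mathsf{MHS})$. For a stratification by smooth substacks $\mathcal X_\alpha$ of codimension $c_\alpha$, the Gysin sequences give
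\begin{equation}\label{eq:gysin}
\widehat\chi(\mathcal X)=\sum_\alpha \LL^{c_\alpha}\,\widehat\chi(\mathcal X_\alpha).
\end{equation}
We will use the following consequence of Kinjo's decomposition theorem \cite{Kin}.

\begin{theorem}[Purity]\label{thm:purity}
Let $\mathcal X$ be a smooth Artin stack of finite type with affine diagonal which has a proper good moduli space. Then $H^i(\mathcal X)$ is pure of weight $i$.
\end{theorem}

For such a stack, the weight $i$ part of $\widehat\chi(\mathcal X)$ is $(-1)^i[H^i(\mathcal X)]$. Polarizable pure Hodge structures are semisimple, so $\widehat\chi(\mathcal X)$ determines each $H^i(\mathcal X)$ up to isomorphism.

\subsection{Picard stacks of nodal curves}
Let $\Gamma$ be a stable graph of type $(g,n)$ with vertex set $V$. Let $G\subseteq\Gamma$ be a spanning subgraph, \emph{not necessarily connected}, and let $A=\Aut(\Gamma,G)$ be the group of automorphisms of $\Gamma$ which preserve $G$. Over
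\[
\Mcal_\Gamma=\prod_{v\in V}\Mcal_{g(v),n(v)}
\]
there is a family of nodal curves $C_G$, obtained by gluing the universal curves along the edges of $G$ only.

Write $\val_G(v)$ for the number of half-edges of $G$ at $v$, excluding legs. We record the multidegree of a line bundle $L$ on a fibre of $C_G$ by the function
\[
x(v)=\deg_v L-g(v)+1-\tfrac12\val_G(v).
\]
Thus multidegrees are the elements of
\[
\Lambda(G)=\{x\colon V\to\Q \ :\ x(v)\equiv\tfrac12\val_G(v) \bmod \Z\}.
\]
For $Y\subseteq V$, put $x(Y)=\sum_{v\in Y}x(v)$, and let $c_G(Y)$ be the number of edges of $G$ between $Y$ and its complement. Identifying $Y$ with a subcurve, Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(L|_Y)=x(Y)+\tfrac12c_G(Y).
\end{equation}

Let $\Pcal_x\to\Mcal_\Gamma$ be the stack of line bundles of multidegree $x$ on $C_G$, and let $P_x\to\Mcal_\Gamma$ be the corresponding component of the relative Picard space. The map $\Pcal_x\to P_x$ is a gerbe banded by $\Gm^{\pi_0(G)}$. For a finite set $\Sigma\subset\Lambda(G)$, write $\Pcal_\Sigma$ and $P_\Sigma$ for the disjoint unions over $x\in\Sigma$. Let $\Pcal_G^\circ$ and $P_G^\circ$ be the components containing the trivial bundle. The latter is a semiabelian scheme over $\Mcal_\Gamma$.

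\begin{proposition}\label{prop:stratum}
If $\Sigma$ is $A$-invariant, there are $A$-equivariant isomorphisms of mixed Hodge structures
\[
H^*(\Pcal_\Sigma)\cong\Q[\Sigma]\otimes H^*(\Pcal^\circ_G),\qquad
H^*_c(P_\Sigma)\cong\Q[\Sigma]\otimes H^*_c(P^\circ_G).
\]
\end{proposition}

\begin{proof}
Fix $x\in\Sigma$, with stabilizer $A_x$. The log canonical bundle $\omega_v^{\log}$ of the universal curve at $v$ has positive degree, and the residue trivializes it at every special point. Hence arbitrary powers $(\omega_v^{\log})^{k_v}$ glue to a line bundle $M$ on $C_G$. Choose $N>0$ and integers $k_v$ such that $\deg_vM=N\deg_vL$ for $L$ of multidegree $x$. The $k_v$ are constant on $A_x$-orbits, so $M$ is $A_x$-equivariant. The rule
\[
L\longmapsto L^{\otimes N}\otimes M^{-1}
\]
therefore defines $A_x$-equivariant morphisms $\Pcal_x\to\Pcal_G^\circ$ and $P_x\to P^\circ_G$ over $\Mcal_\Gamma$.

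All four spaces are topologically locally trivial over $\Mcal_\Gamma$. On each fibre the second morphism is, after a choice of origins, multiplication by $N$ on a semiabelian variety. The first acts in addition by the $N$-th power on the band. Both induce isomorphisms on the rational cohomology of the fibres, and hence of the total spaces. The statement for $H^*_c$ follows by Poincar\'e duality. Now induce from $A_x$ to $A$ and sum over the orbits in $\Sigma$.
\end{proof}

\section{Boundary stratifications}

\subsection{Polarizations}\label{sec:polarizations}
For a vertex of a stable graph $\Gamma$, put $w(v)=2g(v)-2+\val_\Gamma(v)$, so that $w(V)=2g-2$. A vertex without legs has $w(v)\geq1$. Each side of a bridge of $\Gamma$ has a \emph{type} $(h,I)$, consisting of its genus and its set of legs.

\begin{defin}
A \emph{polarization} $\phi$ of type $(g,n)$ is given by rational numbers $\kappa$, $\alpha_1,\dots,\alpha_n$ and $\beta(h,I)$ satisfying
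\[
(2g-2)\kappa+\textstyle\sum_i\alpha_i\in\Z,\qquad \beta(h,I)+\beta(g-h,I^c)=0.
\]
On the vertices of each stable graph of type $(g,n)$ it defines the function
\[
\phi(v)=\kappa\, w(v)+\sum_{\text{legs $i$ at $v$}}\alpha_i+\sum_{\text{bridges $b$ at $v$}}\beta(\text{type of the side of $b$ containing $v$}).
\]
\end{defin}

These functions are the multidegrees of $\Q$-line bundles on the universal curve, and they are compatible with contraction of edges. They are the rational points of the stability space of \cite{KP19}, normalized by Euler characteristic instead of degree.

A rank $1$ torsion-free sheaf $F$ on a stable curve is \emph{$\phi$-semistable} if $\chi(F)=\phi(V)$ and $\chi(F_Y)\geq\phi(Y)$ for every subcurve $Y$. Here $F_Y$ is $F|_Y$ modulo torsion. The sheaf is \emph{polystable} if, moreover, it is a direct sum of sheaves on subcurves, each of which satisfies the inequalities strictly on the proper subcurves of its support.

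We use the following standard facts; see \cite{Sim94,Pan96,CMKV15,KP19,FPV}. The stack $\Jst_{g,n}(\phi)$ of stable pointed curves with a $\phi$-semistable sheaf is a smooth quotient stack of finite type with affine diagonal. We do not rigidify it. It has a proper good moduli space $\Jsp_{g,n}(\phi)$, whose points are the isomorphism classes of pairs with polystable sheaf. Caporaso's spaces are the case
\begin{equation}\label{eq:canonical}
n=0,\qquad \phi(v)=\frac{d-g+1}{2g-2}\,w(v).
\end{equation}

\begin{defin}
A \emph{vine} is a stable graph with two vertices and no loops. The \emph{degeneracy set} $\Dcal(\phi)$ is the set of isomorphism classes of vines on which $\phi$ takes integer values.
\end{defin}

For the polarization \eqref{eq:canonical}, we have
\begin{equation}\label{eq:r}
\phi(Y)\in\Z\iff r\mid w(Y),\qquad\text{where } r=(2g-2)/\gamma(d).
\end{equation}
In particular its degeneracy set depends only on $\gamma(d)$.

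\subsection{Stratification of the stack and of the space}
A rank $1$ torsion-free sheaf $F$ on a curve with dual graph $\Gamma$ determines a spanning subgraph $G$, whose edges are the nodes where $F$ is locally free. It is the push-forward of a unique line bundle $L$ on $C_G$, and $\Aut(F)=\Aut(L)$. By \eqref{eq:RR}, applied to $Y$ and to its complement, $F$ is semistable if and only if the multidegree of $L$ belongs to
\[
\Sss(G,\phi)=\{x\in\Lambda(G)\ :\ |x(Y)-\phi(Y)|\leq\tfrac12c_G(Y)\text{ for all }Y\subseteq V\}.
\]
This definition makes sense for any graph $G$ with a function $\phi$ on its vertices. For connected $G$, let $\Sst(G,\phi)$ be the subset where the inequalities are strict for $\emptyset\neq Y\neq V$. Write $G_Y$ for the subgraph of $G$ induced on $Y$. Then $F$ is polystable if and only if the multidegree belongs to
\begin{equation}\label{eq:ps}
\Sps(G,\phi)=\prod_{Y\in\pi_0(G)}\Sst(G_Y,\phi).
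\end{equation}

\begin{proposition}\label{prop:sum}
With sums over isomorphism classes of pairs $(\Gamma,G)$, we have
\begin{align}
\chi_c(\Jsp_{g,n}(\phi))&=\sum_{[\Gamma,G]}\Big[\big(\Q[\Sps(G,\phi)]\otimes H^*_c(P_G^\circ)\big)^{\Aut(\Gamma,G)}\Big],\label{eq:space}\\
\widehat\chi(\Jst_{g,n}(\phi))&=\sum_{[\Gamma,G]}\LL^{2|E(\Gamma)|-|E(G)|}\Big[\big(\Q[\Sss(G,\phi)]\otimes H^*(\Pcal_G^\circ)\big)^{\Aut(\Gamma,G)}\Big].\label{eq:stack}
\end{align}
\end{proposition}

\begin{proof}
The locus of type $(\Gamma,G)$ in the stack is the smooth locally closed substack $[\Pcal_{\Sss(G,\phi)}/A]$. The Picard stack of $C_G$ has relative dimension $g-1-|E(\Gamma)\setminus E(G)|$ over $\Mcal_\Gamma$. The locus therefore has codimension $2|E(\Gamma)|-|E(G)|$, and \eqref{eq:stack} follows from \eqref{eq:gysin} and Proposition~\ref{prop:stratum}.

The morphism $[\Pcal_{\Sps(G,\phi)}/A]\to\Jsp_{g,n}(\phi)$ factors through the coarse space of $[P_{\Sps(G,\phi)}/A]$. The disjoint union of these coarse spaces maps bijectively to $\Jsp_{g,n}(\phi)$, since the points of both are the isomorphism classes of polystable pairs. Proposition~\ref{prop:stratum} now gives \eqref{eq:space}.
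\end{proof}

The polarization enters these formulas only through two finite sets with a group action. The main step is to compare them.

\begin{proposition}[Combinatorial claim]\label{prop:claim}
Suppose that $\Dcal(\phi)=\Dcal(\phi')$. For every pair $(\Gamma,G)$ there are $\Aut(\Gamma,G)$-equivariant bijections
\[
\Sps(G,\phi)\cong\Sps(G,\phi')\qquad\text{and}\qquad\Sss(G,\phi)\cong\Sss(G,\phi').
\]
\end{proposition}

Granting this for the moment, we deduce the invariance statement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:claim}, the sums \eqref{eq:space} for $\phi$ and $\phi'$ agree term by term, and so do the sums \eqref{eq:stack}. Theorem~\ref{thm:purity} turns the equality of the classes $\widehat\chi$ into isomorphisms of Hodge structures.
\end{proof}

\subsection{Semistable multidegrees and the Picard torsor}
In this subsection $G$ is any finite graph, and $\phi$ is a function on its vertex set $V$ with $\phi(V)\in\Z$. The description of stability by flows goes back to Oda--Seshadri \cite{OS79}. For integer-valued $\phi$, the two lemmas below are familiar statements about orientations; see Alexeev \cite{Ale04} and Gioan \cite{Gio07}. We need them for arbitrary $\phi$ and in a canonical form, so we give the proofs.

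A \emph{flow} is a real function $f$ on oriented edges which changes sign when the orientation is reversed. Let $\partial f(v)$ be the sum of $f$ over the oriented edges pointing to $v$. For $u\in\R^V$, let $du$ be the flow whose value on an edge is $u(\text{head})-u(\text{tail})$. With the standard inner product on flows,
\[
\langle f,du\rangle=\sum_v u(v)\,\partial f(v).
\]
An orientation of a set of edges is regarded as a flow with value $1$ along these edges and $0$ on the others. Gale's form of the max-flow min-cut theorem \cite{Gal57} says that, for $y\in\R^V$ and $t>0$, there is a flow with $\partial f=y$ and $|f|\leq t$ if and only if $|y(Y)|\leq t\,c_G(Y)$ for all $Y\subseteq V$. Hence $x\in\Lambda(G)$ is semistable if and only if the polytope
\[
\Pi(x)=\{f\ :\ \partial f=x-\phi,\ |f|\leq\tfrac12\}
\]
is nonempty. If $G$ is connected, taking $t$ slightly below $\frac12$ shows that $x$ is stable if and only if $\Pi(x)$ contains a flow with $|f|<\frac12$ on every edge.

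Call a partition $\pi$ of $V$ \emph{integral for $(G,\phi)$} if, for every part $Y$, the graph $G_Y$ is connected and $\phi(Y)\in\Z$. Let $G/\pi$ be the graph obtained by collapsing each $G_Y$ to a vertex, and let $\Ac(G/\pi)$ be its set of acyclic orientations.

\begin{lemma}\label{lem:JH}
The rule $(\pi,(x_Y)_{Y\in\pi},O)\mapsto\sum_Yx_Y+\frac12\partial O$ is a bijection
\[
\coprod_{\pi\text{ integral}}\ \prod_{Y\in\pi}\Sst(G_Y,\phi)\times\Ac(G/\pi)\ \longrightarrow\ \Sss(G,\phi).
\]
The edges between distinct parts of $\pi$ are exactly those on which $|f|=\frac12$ for all $f\in\Pi(x)$.
\end{lemma}

\begin{proof}
Let $x$ be the image of $(\pi,(x_Y),O)$. Every edge between distinct parts contributes $\pm\frac12$ at each endpoint, so $x\in\Lambda(G)$. Choose flows $f_Y\in\Pi(x_Y)$ with $|f_Y|<\frac12$. Then $\sum_Yf_Y+\frac12O\in\Pi(x)$, so $x$ is semistable. Since $O$ is acyclic, each of its edges belongs to a directed cut. If $Z$ is the side into which such a cut points, then $x(Z)-\phi(Z)=\frac12c_G(Z)$. Thus every $f\in\Pi(x)$ equals $\frac12O$ on the edges between parts. This proves the last assertion, and shows that $x$ determines $\pi$, $O$ and the $x_Y$.

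Conversely, let $x$ be semistable, and let $S$ be the set of edges on which $|f|=\frac12$ for all $f\in\Pi(x)$. By convexity, all these flows equal $\frac12O$ on $S$ for a single orientation $O$, and some $f\in\Pi(x)$ has $|f|<\frac12$ off $S$. Let $\pi$ be the partition into connected components of $G\setminus S$. Suppose that $O$ has a directed cycle after these components are collapsed; this includes the case of an edge of $S$ with both ends in one component. Closing the cycle up inside the components gives a flow $z$ with $\partial z=0$ which uses edges of $S$ only in the direction of $O$. For small $\varepsilon>0$ we get $f-\varepsilon z\in\Pi(x)$, contradicting the definition of $S$. So $S$ is the set of edges between distinct parts, and $O$ is acyclic.

The restriction $x_Y$ of $x-\frac12\partial O$ to a part $Y$ lies in $\Lambda(G_Y)$, and the restriction of $f$ shows that it is stable. Finally, $\phi(Y)=x_Y(Y)\equiv|E(G_Y)|\equiv0\bmod\Z$.
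\end{proof}

Now let $G$ be connected. For $s\in\Z$, put
\[
\Pic^s(G)=\{x\in\Lambda(G):x(V)=s\}\big/\partial d(\Z^V).
\]
This is a torsor under the finite abelian group $K(G)=\{y\in\Z^V:y(V)=0\}/\partial d(\Z^V)$. Let $\overline{\Ac}(G/\pi)$ be the quotient of $\Ac(G/\pi)$ in which $O$ and $O'$ are identified when $\frac12(O-O')=du$ for some $u\in\Z^\pi$.

\begin{lemma}\label{lem:pic}
For connected $G$, the bijection of Lemma~\ref{lem:JH} induces a bijection
\[
\coprod_{\pi\text{ integral}}\ \prod_{Y\in\pi}\Sst(G_Y,\phi)\times\overline{\Ac}(G/\pi)\ \longrightarrow\ \Pic^{\phi(V)}(G).
\]
\end{lemma}

\begin{proof}
The map is clearly well defined. We first show that every class has a semistable representative, as in \cite{OS79,Cap94}. Given $x$, choose any flow $f$ with $\partial f=x-\phi$. Replacing $(x,f)$ by $(x+\partial du,f+du)$, we may assume that $f$ has minimal norm in $f+d(\Z^V)$. For the indicator function $u$ of a subset $Y$, the inequalities $\|f\pm du\|^2\geq\|f\|^2$ read $2|x(Y)-\phi(Y)|\leq c_G(Y)$. So $x$ is semistable.

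For injectivity, let $x$ and $x'$ be semistable, with $x-x'=\partial du$ and $u\in\Z^V$. For any $f\in\Pi(x)$ and $f'\in\Pi(x')$,
\[
\sum_e du(e)^2=\langle f-f',du\rangle\leq\sum_e|du(e)|.
\]
Since $du$ is integral, equality must hold term by term. Thus, on every edge with $du(e)\neq0$, we have $du(e)=\pm1$ and $f(e)=-f'(e)=\frac12du(e)$. It follows that $f\mapsto f-du$ is a bijection $\Pi(x)\to\Pi(x')$ which preserves the absolute value on every edge. By Lemma~\ref{lem:JH}, $x$ and $x'$ have the same partition $\pi$. Moreover, $u$ is constant on its parts, and the two orientations satisfy $\frac12(O-O')=du$. Therefore $x-\frac12\partial O=x'-\frac12\partial O'$, and the stable multidegrees on the parts agree.
\end{proof}

Neither bijection involves a choice. Both are therefore equivariant for all automorphisms of $G$ which preserve $\phi$.

\subsection{Proof of the combinatorial claim}
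The first lemma is a variant of the multiplication argument of \cite[Section 3.4]{PPSW}.

\begin{lemma}\label{lem:mult}
Let a finite group $H$ act on a connected graph $G$, and let $\delta$ be the greatest common divisor of the sizes of its orbits on vertices. If $\gcd(s,\delta)=\gcd(s',\delta)$, then $\Pic^s(G)\cong\Pic^{s'}(G)$ as $H$-sets.
\end{lemma}

\begin{proof}
There is a unit modulo $\delta$ which takes $s$ to $s'$. Lift it to an integer $a$ prime to $2\delta|K(G)|$. Since $\delta$ divides $s'-as$, some integer combination $z$ of indicator functions of orbits has $z(V)=s'-as$. As $a$ is odd, the map $x\mapsto ax+z$ preserves $\Lambda(G)$. It induces an $H$-equivariant map $\Pic^s(G)\to\Pic^{s'}(G)$. This is a map of torsors over the automorphism $a$ of $K(G)$, so it is bijective.
\end{proof}

From now on $\phi$ and $\phi'$ are polarizations with $\Dcal(\phi)=\Dcal(\phi')$, and $G$ is a spanning subgraph of a stable graph $\Gamma$.

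\begin{lemma}\label{lem:partitions}
A partition of $V$ is integral for $(G,\phi)$ if and only if it is integral for $(G,\phi')$.
\end{lemma}

\begin{proof}
Let $Y$ be a part of a partition which is integral for $(G,\phi)$. Let $Z$ be a connected component of the subgraph of $\Gamma$ induced on $V\setminus Y$. It is a union of parts, so $\phi(Z)\in\Z$. Both $Z$ and its complement are connected in $\Gamma$, and collapsing them gives a vine. Hence $\phi'(Z)\in\Z$. It follows that $\phi'(Y)=\phi'(V)-\sum_Z\phi'(Z)$ is an integer. The converse is symmetric.
\end{proof}

Lemma~\ref{lem:mult} requires more than integrality of $\phi(Y)$. The additional divisibility information is supplied by vines which need not be contractions of $\Gamma$.

\begin{lemma}\label{lem:gcd}
Let $Y$ be a part of an integral partition of $V$, and let $H\subseteq\Aut(\Gamma)$ be a subgroup preserving $Y$. Let $\delta$ be the greatest common divisor of the sizes of the $H$-orbits in $Y$. Then $\gcd(\phi(Y),\delta)=\gcd(\phi'(Y),\delta)$.
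\end{lemma}

\begin{proof}
We may assume $\delta>1$. Then $H$ fixes no vertex of $Y$, so $Y$ carries no legs. Call a connected component of the complement of $Y$ in $\Gamma$ a \emph{tail} if it is joined to $Y$ by a single edge. A tail with a leg would be preserved by $H$, and its point of attachment in $Y$ would be fixed. So tails carry no legs either.

Let $Y^+$ be the union of $Y$ and its tails, and put $W=w(Y^+)$. Since $Y^+$ has no legs and no bridge leaves it, $\phi(Y^+)=\kappa W$ and $W>0$. Each remaining component $Z$ of the complement is attached by at least two edges, so $w(Z)\geq0$. Thus $W\leq2g-2$.

The sum over $Y$ of an $H$-invariant integer-valued function is divisible by $\delta$. Assigning each tail to its point of attachment, we see that $\delta\mid W$. Each tail $Z$ is a union of parts, so $\phi(Z)\in\Z$, and in the same way $\delta$ divides the sum of $\phi(Z)$ over all tails. Therefore
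\[
\phi(Y)\equiv\kappa W\pmod\delta .
\]

Let $N>1$ be a divisor of $\delta$, and put $l=W/N$. Then $1\leq l\leq g-1$, and $N\mid\phi(Y)$ if and only if $\kappa l\in\Z$. Consider the vine with a vertex $v$ of genus $\lfloor l/2\rfloor$ without legs, having two edges if $l$ is even and three edges if $l$ is odd. We have $w(v)=l$. The other vertex carries all the legs and has $w=2g-2-l\geq1$, so this stable graph exists. It has no bridge, so $\phi(v)=\kappa l$. Hence $N\mid\phi(Y)$ if and only if this vine belongs to $\Dcal(\phi)$. The vine does not depend on $\phi$, and the same argument applies to $\phi'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:claim}]
Let $A=\Aut(\Gamma,G)$. Call $Y\subseteq V$ \emph{admissible} if it is a part of some integral partition of $V$. An integral partition of an admissible set extends to an integral partition of $V$. So its parts are admissible, and by Lemma~\ref{lem:partitions} the polarizations $\phi$ and $\phi'$ have the same admissible sets, with the same integral partitions.

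By induction on $|Y|$, we construct bijections
\[
b_Y\colon\Sst(G_Y,\phi)\longrightarrow\Sst(G_Y,\phi')
\]
for all admissible $Y$, such that $b_{\sigma Y}\circ\sigma=\sigma\circ b_Y$ for $\sigma\in A$. It suffices to treat one $Y$ in each $A$-orbit and to make $b_Y$ equivariant for its stabilizer $H$. The remaining bijections are then obtained by transport.

Separate the one-part partition from the others in Lemma~\ref{lem:pic}. This gives decompositions of $H$-sets
\[
\Pic^{\phi(Y)}(G_Y)\cong\Sst(G_Y,\phi)\sqcup R,\qquad
\Pic^{\phi'(Y)}(G_Y)\cong\Sst(G_Y,\phi')\sqcup R'.
\]
The sets $R$ and $R'$ are indexed by the same partitions and have the same factors $\overline{\Ac}(G_Y/\pi)$. The bijections already constructed for smaller sets give $R\cong R'$ as $H$-sets. If $|Y|=1$, both are empty. The left-hand sides are isomorphic $H$-sets by Lemmas~\ref{lem:mult} and~\ref{lem:gcd}. A finite $H$-set is determined by its number of orbits of each type. We may therefore cancel $R$ and $R'$, and we obtain $b_Y$.

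If $\pi_0(G)$ is an integral partition, the first bijection of the proposition is the product of the $b_Y$ in \eqref{eq:ps}. Otherwise both sets are empty. The second bijection is obtained by applying the $b_Y$ to the decomposition of Lemma~\ref{lem:JH}.
\end{proof}

\section{Recovering the greatest common divisor}\label{sec:converse}
We return to Caporaso's polarization \eqref{eq:canonical}. By \eqref{eq:r} and Theorem~\ref{thm:main}, condition (i) of Theorem~\ref{thm:caporaso} implies (ii) and (iv). These imply (iii) and (v) respectively. The two propositions of this section show that (v) and (iii) each imply (i), which completes the proof of Theorem~\ref{thm:caporaso}.

\subsection{From the stack}
The argument is a simple instance of Quillen's principle that the growth of equivariant cohomology measures the largest rank of a stabilizer \cite{Qui71}.

\begin{proposition}
For large $t$, the sum $\sum_{i\leq t}\dim H^i(\Pst_{d,g})$ is bounded above and below by positive constant multiples of $t^{\gamma(d)}$.
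\end{proposition}

\begin{proof}
Write $\gamma=\gamma(d)$. If $\Sss(G,\phi)$ is nonempty, then each component $Y$ of $G$ has $\phi(Y)\in\Z$. By \eqref{eq:r}, $w(Y)$ is a positive multiple of $r$, so $G$ has at most $\gamma$ components. Thus $\Pcal_G^\circ$ is a gerbe over a Deligne--Mumford stack, banded by a torus of rank at most $\gamma$. The upper bound follows from the Leray spectral sequence of this gerbe and the Gysin sequences of the stratification.

There is a stable graph of genus $g$ with $\gamma$ vertices, each having $w(v)=r$. For even $r$, take a cycle with vertices of genus $r/2$. For odd $r$ the number $\gamma$ is even, and we take a connected trivalent graph with vertices of genus $(r-1)/2$. On a curve with this graph, let $F$ be the push-forward of a line bundle on the normalization which has Euler characteristic $\phi(v)$ on the component $v$. It is polystable with automorphism group $\Gm^\gamma$. We obtain a restriction map
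\[
H^*(\Pst_{d,g})\longrightarrow H^*(B\Gm^\gamma)=\Q[t_1,\dots,t_\gamma].
\]
For large $l$, the spaces $H^0(C,F\otimes\omega_C^l)$ form a vector bundle on $\Pst_{d,g}$. Its total Chern class restricts to $\prod_j(1+t_j)^{m_j}$ with all $m_j>0$. Hence each $t_j$ is integral over the image of the restriction map. The polynomial ring is then a finite module over this image, which gives the lower bound.
\end{proof}

\subsection{From the variety}
\begin{proposition}
For fixed $g$, the weight polynomial of $\Psp_{d,g}$ determines $\gamma(d)$.
\end{proposition}

\begin{proof}
Put $m=g-1$ and $k=\gcd(d,m)$. If $r$ is even then $\gamma(d)=k$. If $r$ is odd then $\gamma(d)=2k$ and $r=m/k$. We must recover $k$ and the parity of $r$. Note that
\begin{equation}\label{eq:even}
\text{if } w(Y)=2h,\text{ then }\ \phi(Y)\in\Z\iff (m/k)\mid h.
\end{equation}
We compare with the degree $g$, where $\phi(Y)\notin\Z$ for all $\emptyset\neq Y\neq V$. Let $\mu_j$ be the virtual dimension of the part of weight $2(4g-3-j)$ of
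\[
\chi_c(\Psp_{g,g})-\chi_c(\Psp_{d,g}).
\]
We compute $\mu_2$ and $\mu_3$ from \eqref{eq:space}, one graph $\Gamma$ at a time. We have
\[
\dim P_G^\circ=4g-3-|E(\Gamma)|-b_1(\Gamma)+b_1(G).
\]
The term of $(\Gamma,G)$ has weights at most $2\dim P_G^\circ$, and its dimension in this top weight is the number of orbits in $\Sps(G,\phi)$. So only graphs with at most three edges matter.

\smallskip\noindent\emph{Bridges and loops.}
Let $Y$ be one side of a bridge, and let $x\in\Sps(G,\phi)$. If the bridge is not in $G$, then $\phi(Y)=x(Y)\in\Z$. If it is in $G$, then $x(Y)\in\frac12+\Z$ and $|x(Y)-\phi(Y)|<\frac12$, so $\phi(Y)\notin\Z$. Thus $\phi$ prescribes whether the bridge is in $G$, and in either case there is exactly one possible value of $x(Y)$, and of the flow through the bridge. By the description of stability by flows, contracting the bridge gives a bijection on polystable pairs $(G,x)$.

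Suppose that all edges of $\Gamma$ are bridges or loops. Then there is exactly one polystable pair for each set of loops to be included in $G$. The space $P_G^\circ$ is not affected by the bridges, and $\Aut(\Gamma,G)$ is the stabilizer of the set of loops. The contribution of $\Gamma$ is therefore independent of $d$. Four kinds of graph remain.

\smallskip\noindent\emph{Vines with two edges.}
Let the genera be $h$ and $m-h$, with $1\leq h\leq m/2$. Let $\epsilon_V$ and $\epsilon_E$ be the sign characters of $\Aut(\Gamma)$ acting on the vertices and on the edges. Let $J_{h,2}$ be the universal Jacobian of degree $0$ over $\Mcal_{h,2}$, and put $Z=J_{h,2}\times J_{m-h,2}$. Then $P_G^\circ=Z$ for $G\neq\Gamma$, while $P_\Gamma^\circ$ is a $\Gm$-bundle over $Z$ whose fibre has equivariant class $\LL-\epsilon_V\epsilon_E$.

If the vine is not in $\Dcal(\phi)$, there are two stable multidegrees on $\Gamma$, one on each subgraph with one edge, and no other polystable pairs. If it is in $\Dcal(\phi)$, there is one on $\Gamma$ and one polystable multidegree on the subgraph without edges. The two contributions are the invariant parts of $[H_c^*(Z)]$ multiplied by
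\[
(1+\epsilon_V)(\LL-\epsilon_V\epsilon_E)+(1+\epsilon_E)\qquad\text{and}\qquad(\LL-\epsilon_V\epsilon_E)+1
\]
respectively. Their difference is $\LL\cdot[(\epsilon_V\otimes H_c^*(Z))^{\Aut(\Gamma)}]$, and $\dim Z=4g-6$. So a degenerate vine contributes $1$ to $\mu_2$ if $h<m/2$, and $0$ if $h=m/2$. By \eqref{eq:even},
\begin{equation}\label{eq:mu2}
\mu_2=\lfloor(k-1)/2\rfloor .
\end{equation}

For the next weight we use the following facts, where $\mathbb V$ is the standard symplectic local system. For $h\geq1$, we have $H^1(\Mcal_{h,2})=0$. For $h\geq3$, the weight $2$ part of $H^2(\Mcal_{h,2})$ has basis $\kappa_1,\psi_1,\psi_2$ \cite{AC98}, and $H^1(\Mcal_{h,2},\mathbb V)$ has as a basis the classes of the two sections $(2h-2)p_i-K$ of the Jacobian \cite[Section 5]{Hai95}. The Leray spectral sequence of $J_{h,2}\to\Mcal_{h,2}$ degenerates. It follows that $H^1(J_{h,2})=0$ for $h\geq1$, and that
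\[
\rho(h):=\dim W_2H^2(J_{h,2})^{S_2}
\]
equals $4$ for all $h\geq3$. By Poincar\'e duality, a degenerate vine contributes $\rho(h)+\rho(m-h)$ to $\mu_3$ if $h<m/2$, and $\rho(h)$ if $h=m/2$. Call the total $a(k)$.

\smallskip
For a graph with three edges, the contribution to $\mu_3$ is the drop, from degree $g$ to degree $d$, in the number of orbits of polystable pairs with $b_1(G)=b_1(\Gamma)$.

\smallskip\noindent\emph{A cycle of length two, with a loop or a bridge.}
Let $h$ be the genus of the side of the cycle which carries the extra edge, so that $1\leq h\leq m-1$. There is one such graph with a loop, and there are $h$ with a bridge. Automorphisms fix all vertices. The number of pairs drops from $2$ to $1$ exactly when $(m/k)\mid h$. The total is
\[
b(k)=\sum_{j=1}^{k-1}\Big(1+\frac{jm}{k}\Big)=(k-1)\Big(1+\frac m2\Big).
\]

\smallskip\noindent\emph{Triangles.}
These correspond to partitions of $m$ into three positive genera. Call a vertex, or its genus, \emph{integral} if $\phi$ is an integer there. A stable multidegree is obtained by rounding each $\phi(v)$ up or down, preserving the sum. If all vertices are integral, there is just one. Otherwise the stable multidegrees correspond equivariantly to the non-integral vertices: when there are two, take the one rounded up, and when there are three, take the one rounded differently from the other two.

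The drop is therefore the number of distinct integral genera in the triangle, reduced by $1$ if all three vertices are integral. A given genus $h$ occurs in $\lfloor(m-h)/2\rfloor$ triangles. Writing $p_3(k)$ for the number of partitions of $k$ into three positive parts, we get the total
\[
t(k)=\sum_{j=1}^{k-1}\Big\lfloor\frac{jm}{2k}\Big\rfloor-p_3(k).
\]

\smallskip\noindent\emph{Vines with three edges.}
These correspond to the odd values $1\leq w(v)\leq m$. Stability means $x(v)\in\frac12+\Z$ and $|x(v)-\phi(v)|<\frac32$. There are two solutions if $\phi(v)\in\Z$, and three otherwise. If an automorphism exchanges the vertices, these form one and two orbits respectively. In all cases the drop is $1$ exactly when $r\mid w(v)$. The total $\vartheta$ is $0$ if $r$ is even, and $\lceil k/2\rceil>0$ if $r$ is odd.

\smallskip\noindent\emph{Conclusion.}
We have found that
\[
\mu_3=a(k)+b(k)+t(k)+\vartheta .
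\]
Suppose that two degrees $d$ and $d'$ give the same $\mu_2$ and $\mu_3$, with $k\leq k'$. If $k=k'$, then $\vartheta=\vartheta'$. So $r$ and $r'$ have the same parity, and $\gamma(d)=\gamma(d')$.

Otherwise \eqref{eq:mu2} forces $k$ to be odd and $k'=k+1$, so that $k(k+1)\mid m$. In particular $m/k$ is even. Hence $r$ is even and $\vartheta=0\leq\vartheta'$.

Next, $a(k+1)\geq a(k)$. Indeed $a(1)=0$. For $k\geq3$, all genera occurring in either sum are at least $m/(k+1)\geq3$, so that $a(k)=4(k-1)$ and $a(k+1)=4k$.

Finally, $p_3(k+1)-p_3(k)\leq k/2$: at most $k/2$ partitions of $k+1$ have smallest part $1$, and the others inject into the partitions of $k$ by lowering the smallest part. Each floor in $t(k+1)$ loses at most $\frac12$, so $t(k+1)-t(k)\geq m/4-k$. Altogether, since $m\geq2k$,
\[
\mu_3'-\mu_3\ \geq\ \Big(1+\frac m2\Big)+\Big(\frac m4-k\Big)\ >\ 0 .
\]
This contradiction finishes the proof.
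\end{proof}

\begin{remark}
In genus $2$, the only stable graph having an edge which is neither a bridge nor a loop is the vine with three edges. Its contribution to \eqref{eq:space} is $2\LL^2+\LL+1$ for even $d$, and $\LL^2+\LL+1$ for odd $d$. Hence $\chi_c(\Psp_{0,2})-\chi_c(\Psp_{1,2})=\LL^2$.
\end{remark}

\end{document}
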